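# Recursion and full abstraction for higher-order programs with quantum control and infinite-dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dave, Lemonnier, Péchoux and Zamdzhiev prove strong adequacy for a terminating higher-order language with quantum control, classical control and infinite-dimensional quantum types. They leave open how to adapt their von Neumann algebra model to recursion. We embed their category, with its Löwner order, in a category where currying is continuous. There we interpret their language extended with arbitrary recursive types, and prove both strong adequacy and full abstraction. We also show that no strongly adequate model consisting only of von Neumann algebras and subunital maps is fully abstract.

## 1. Introduction

Let $L_0$ be the language of [1]. Let $\mathbf{NCPSU}$ be the opposite of the category of von Neumann algebras and normal completely positive subunital maps. It carries the Löwner order: $\varphi\le\psi$ if $\psi-\varphi$ is completely positive.

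**Previous results.** The main theorem of [1] is strong adequacy of $L_0$ in $\mathbf{NCPSU}$, building on Cho and Westerbaan [2]. Its proof uses strong normalization. Both papers leave recursion open, and [1] identifies the obstacle: currying is not Scott-continuous. Neither proves full abstraction.

For qubits, Clairambault and de Visme [4] proved full abstraction of a game model and of the model of Pagani, Selinger and Valiron [3]. The strongest such result I know is that of Tsukada and Asada [5], who allow arbitrary recursive types. These languages have no type of coherent superpositions in $\ell^2(\mathbb N)$, and the authors of [1] doubt that one can easily be included in these models.

Other work covers different combinations of features:

- The model of [6] has recursion, but only first-order quantum functions.
- Quantum cpos [7] model recursion without measurement.
- Quantum orchestras [8] model a recursive classical language acting on an external quantum store.
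- Operator spaces give an infinite-dimensional model of linear logic [9].
- Full abstraction is known for other, qubit-based forms of quantum control [10, 11].

**New results.** Let $L$ be $L_0$ extended with arbitrary recursive types, and hence with general recursion.

**Theorem A (model).** There is a $*$-autonomous category $\mathbf S$, enriched in pointed $\omega$-cpos and with continuous currying, that interprets $L$. There is a full, faithful, strong symmetric monoidal functor $J:\mathbf{NCPSU}\to\mathbf S$ that preserves countable coproducts and preserves and reflects the order.

**Theorem B (strong adequacy).** For every configuration $\mathcal C$ of $L$,
$$[\![\mathcal C]\!]=\sum_{\mathcal V}P(\mathcal C\to^*\mathcal V)\,[\![\mathcal V]\!],$$
where $\mathcal V$ ranges over value configurations.

**Theorem C (full abstraction).** Terms $\Gamma\vdash M,N:A$ of $L$ are contextually equivalent if and only if $[\![M]\!]=[\![N]\!]$.

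**Theorem D.** No compositional, strongly adequate interpretation by von Neumann algebras and positive subunital maps is fully abstract, even at $\mathrm{bit}\multimap\mathrm{bit}$. Moreover, the model of [1] has no interpretation of recursion that validates unfolding for open terms.

At types built from $I$, $\mathrm{Nat}$, $\mathcal B(Q)$, $+$ and $\otimes$, our spaces are the images under $J$ of the algebras of [1]. There Theorem B extends the equation of [1] to recursive programs. At function types the models differ, as Theorem D requires. Throughout, recursion is classically controlled, contexts range over $L$, and full abstraction concerns equivalence rather than the contextual preorder.

**Methods and credit.** The category is a variant of the Chu construction [12], which [9] applies to operator spaces. Indexing by auxiliary registers follows the presheaf viewpoint of [5]. The use of power series for full abstraction comes from [13], and weighting reduction steps by a scalar comes from [14]. The main new step is the approximation argument of Section 5, which handles infinite dimension.

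## 2. The language

### The pure layer

Pure types are $Q::=\mathbf I\mid Q\oplus Q\mid Q\otimes Q\mid\mathbf{qnat}$. The closed basis values $b$ of type $Q$ form an orthonormal basis of a separable Hilbert space $H_Q$. Closed pure terms $\mathsf t$ denote unit vectors, and unitary expressions $\mathsf u$ denote unitaries. Each $Q$ has a classical counterpart $\overline Q$, built from $I,+,\otimes,\mathrm{Nat}$, whose closed values are the translations $\overline b$.

We need only the following vectors and unitaries to be expressible.

- **(P1)** The vectors $|b\rangle$, $(|b\rangle+|b'\rangle)/\sqrt2$ and $(|b\rangle+i|b'\rangle)/\sqrt2$, for $b\ne b'$.
- **(P2)** The Hadamard gate and $\mathrm{diag}(1,-i)$ on a qubit factor, and the transposition of any two basis values.

These are expressible in [1]. For a transposition, take the patterns $0,\dots,N-1,\mathbf S^Nx$ at $\mathbf{qnat}$ with $N$ large, extend them through sums and products, and swap two closed patterns. Theorems A–C hold for any larger pure layer, including one with all unit vectors and all unitaries.

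### The main calculus

Types are
$$A::=\alpha\mid I\mid\mathrm{Nat}\mid\mathcal B(Q)\mid A+A\mid A\otimes A\mid A\multimap A\mid{!A}\mid\mu\alpha.A .$$
Judgments use closed types, and $\mathrm{bit}=I+I$. There are two groups of term formers.

- *Constructors:* variables, $*$, inl, inr, $\otimes$, $\lambda$, lift, zero, succ, fold.
- *Operations:* application, $M;N$, the let for pairs, case, match (on Nat), force, unfold, $\mathrm{pure}(\mathsf t)$, $\mathrm{meas}(M)$, $\mathcal B(\mathsf u)(M)$, and the two lets converting between $\mathcal B(Q_1)\otimes\mathcal B(Q_2)$ and $\mathcal B(Q_1\otimes Q_2)$.

Typing is that of [1], with type annotations left implicit. Variables of type $!A$ may be shared and discarded, and all others are linear. The term $\mathrm{lift}\,M:{!A}$ requires a context of $!$-variables, and force takes $!A$ to $A$. The term $\mathrm{pure}(\mathsf t)$ has type $\mathcal B(Q)$, and meas takes $\mathcal B(Q)$ to $\overline Q$.

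The new formers fold and unfold pass between $A[\mu\alpha.A/\alpha]$ and $\mu\alpha.A$. Sequencing $M;N$, with $M:I$, is the unit elimination that [1] uses implicitly in patterns such as $\mathrm{inl}(*)$. Values are built from constructors, with arbitrary terms under $\lambda$ and lift.

### Reduction

For $\Theta=x_1:\mathcal B(Q_1),\dots,x_n:\mathcal B(Q_n)$ put $H_\Theta=\bigotimes_iH_{Q_i}$. A *configuration* is a pair $(\psi,M)$ with $\Theta\vdash M:A$ and $\psi\in H_\Theta$ a unit vector. (In [1], $\psi$ is given by a pure term modulo a complete equational theory, together with a linking permutation.)

A non-value is uniquely $E[R]$, where $E$ is a left-to-right call-by-value evaluation context and $R$ is an operation applied to values. It has countably many reducts $\Theta_i\vdash E[R_i]:A$. Each comes with an operator $W_i:H_\Theta\to H_{\Theta_i}$ that acts as the identity on the variables not involved:

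- The usual rules for application, sequencing, pairs, case and match have $W=1$. So do $\mathrm{force}(\mathrm{lift}\,M)\to M$ and $\mathrm{unfold}(\mathrm{fold}\,V)\to V$.
- The redexes $\mathrm{pure}(\mathsf t)$ and $\mathcal B(\mathsf u)(x)$ reduce to a fresh variable, with $W=|\mathsf t\rangle$ and $W=\mathsf u$ respectively.
- The redex $\mathrm{meas}(x)$ reduces to each $\overline b$, with $W_b=\langle b|$.
- A conversion reduces to its body, with $W$ the identification $H_{Q_1}\otimes H_{Q_2}=H_{Q_1\otimes Q_2}$.

In every case $\sum_iW_i^*W_i=1$. For a reduction path $p$ from $M$ to $M_p$, let $W_p$ be the product of its operators. The configuration $(\psi,M)$ follows $p$ with probability $\|W_p\psi\|^2$ and reaches $(W_p\psi/\|W_p\psi\|,M_p)$.

Two terms are *contextually equivalent* if every closing context of type $I$ gives them the same termination probability.

Recursion is definable. Given $!\Delta,f:{!A}\vdash M:A$, take $d$ of type $\mu\alpha.!(\alpha\multimap A)$ and put
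$$w=\mathrm{lift}\,\lambda d.\big(\lambda u.(\lambda f.M)\,\mathrm{lift}((\mathrm{force}\,u)(\mathrm{fold}\,u))\big)(\mathrm{unfold}\,d).$$
Then $\mathrm{rec}\,f.M:=(\mathrm{force}\,w)(\mathrm{fold}\,w)$ reduces to $M[\mathrm{lift}(\mathrm{rec}\,f.M)/f]$. In particular $\Omega=\mathrm{rec}\,f.\,\mathrm{force}\,f$ diverges, at every type.

## 3. The category

### 3.1 Spaces

A *register* is a separable Hilbert space from a fixed set that contains all $H_Q$ and is closed under $\otimes$. Let $\mathcal E(H)=\{a\in\mathcal B(H):0\le a\le1\}$ be the set of *effects*. We suppress identity factors and reorderings of tensor factors. Sums and suprema of positive operators are strong limits.

**Definition 1.** A *space* $A$ has sets $A(H)$ of *points* and $A^\perp(K)$ of *tests*, for all registers $H,K$, and pairings $\langle x,y\rangle\in\mathcal E(H\otimes K)$. Points with the same register and the same pairings are equal, and likewise for tests. So we view points as functions on tests, ordered pointwise, and conversely. We require the following of points, and symmetrically of tests.

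- **(Mix)** Let $x_i\in A(H_i)$ and bounded operators $W_i:H\to H_i$ form a countable, possibly empty, family. If $\sum_iW_i^*\langle x_i,y\rangle W_i\le1$ for every test $y$, then this function of $y$ is a point, written $\sum_ix_i\cdot W_i$.
- **(Sup)** The pointwise supremum of an increasing sequence in $A(H)$ is a point.

Exchanging points and tests gives the dual space $A^\perp$.

A *morphism* $f:A\to B$ is a register-preserving map on points for which there is a register-preserving map $f^\perp$ on tests with $\langle fx,y\rangle=\langle x,f^\perp y\rangle$. This defines $\mathbf S$. Both $f$ and $f^\perp$ preserve mixtures and increasing suprema.

Order morphisms pointwise. An increasing sequence $f_n$ has supremum $x\mapsto\sup f_nx$, with adjoint $y\mapsto\sup f_n^\perp y$. The zero map is least, and composition is continuous and preserves zero. Morphisms can be multiplied by $r\in[0,1]$.

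Write $|A|=A(\mathbb C)$ for the *scalar points* and $|A^\perp|$ for the *scalar tests*. For a unit vector $\xi:\mathbb C\to K$ we have $\xi^*\langle x,y\rangle\xi=\langle x,y\cdot\xi\rangle$. This gives the first fact below, and polarization gives the second.

- **(F1)** Scalar points are determined and ordered by their values on scalar tests. A countable nonnegative combination of scalar points that is at most $1$ on all scalar tests is a scalar point. The dual statements also hold.
- **(F2)** An operator on $H\otimes K$ is determined by its expectations in product vectors.

### 3.2 Presentations

A *presentation* $(G,T)$ consists of a set $G$ of generators $g$ with registers $H_g$, and sets $T(K)$ of functions $g\mapsto t(g)\in\mathcal E(H_g\otimes K)$. We require $T$ to satisfy (Mix) and (Sup), with bounds and order checked on $G$.

The presented space has tests $T$. Its points form the least family of functions on $T$ that contains the evaluations at generators and satisfies (Mix) and (Sup). So a property that holds on $G$ and is preserved by mixtures and increasing suprema holds at every point. We call this *induction on points*. Every space is presented by all its points and tests.

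**Lemma 2.** A presentation $(G,T)$ defines a space $A$, and the following hold.

(a) An inequality $t\le t'$, an equation $t=\sum_jt_j\cdot W_j$ or $t=\sup t_n$ (increasing), or a finite real-linear equation between tests holds everywhere if it holds on $G$.

(b) Let $f$ send generators to points of $B$, preserving registers. If $g\mapsto\langle fg,y\rangle$ lies in $T$ for every test $y$ of $B$, then $f$ extends uniquely to a morphism $A\to B$. The order of morphisms can be checked on $G$.

*Proof.* Part (a) follows by induction on points. Indeed, positive sums and increasing suprema commute with each other, with finite sums, and with $a\mapsto W^*aW$. By (a), $T$ satisfies (Mix) and (Sup) relative to all points, so $A$ is a space.

In (b), the hypothesis defines $f^\perp$. By induction on points, using the axioms of $B$, the function $y\mapsto\langle x,f^\perp y\rangle$ is a point of $B$ for every $x$. Uniqueness and the claim about order follow by applying (a) to $f^\perp y$. ∎

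Every small diagram $(A_i)$ has a colimit. Take as generators the points of all the $A_i$. Take as tests the families $(y_i)$ with $f^\perp y_j=y_i$ for each arrow $f:A_i\to A_j$. Lemma 2(b) gives the universal property. In particular there are coproducts $\oplus$, with continuous copairing, and the empty coproduct is a zero object.

### 3.3 Tensor products and function spaces

A *form* on $A_1,\dots,A_n$ with register $K$ assigns to points $x_i\in A_i(H_i)$ an effect $t(x_1,\dots,x_n)$ on $H_1\otimes\dots\otimes H_n\otimes K$. It must be a test in each argument when the others are fixed.

Forms satisfy (Mix) and (Sup), as one checks in each argument separately. Let $A_1\otimes\dots\otimes A_n$ be the space presented by the tuples, written $x_1\otimes\dots\otimes x_n$, and the forms. The operation $\otimes$ on points preserves mixtures and increasing suprema in each argument.

**Lemma 3.** Let $A_i$ be presented by $(G_i,T_i)$. Then $\bigotimes A_i$ is presented by $\prod G_i$ and the functions that lie in $T_i$ in the $i$-th argument, for each $i$.

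*Proof.* Extend such a function in its first argument by
$$t(x,g_2,\dots)=\langle x,t(-,g_2,\dots)\rangle.$$
By induction on $x$, it still lies in $T_j$ in each other argument, because $T_j$ satisfies (Mix) and (Sup). Replace $G_1$ by all points of $A_1$ and repeat with the next argument. This gives a unique extension to a form. Every tuple is generated by $\prod G_i$, again by induction in one argument at a time. ∎

The empty product $I$ has one generator, with register $\mathbb C$, and tests $\mathcal E(K)$. Every effect is a countable sum of positive rank-one operators, so $I(H)=\mathcal E(H)$. Morphisms $I\to A$ are the scalar points of $A$, and morphisms $A\to I$ are its scalar tests.

By Lemma 3, $(A\otimes B)\otimes C$ and $A\otimes(B\otimes C)$ have the same presentation, as do $I\otimes A$ and $A$. Lemma 2(b) gives the symmetry, and the continuous action $(f\otimes g)(x\otimes x')=fx\otimes gx'$. The coherence equations hold on generators.

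A morphism $A\to B$ is exactly a form on $A,B^\perp$ with register $\mathbb C$. Put
$$A\multimap B=(A\otimes B^\perp)^\perp .$$
By Lemma 3, both $\mathbf S(C\otimes A,B)$ and $\mathbf S(C,A\multimap B)$ are the ordered set of scalar forms on $C,A,B^\perp$. Hence $\mathbf S$ is $*$-autonomous. Currying is an order isomorphism, so it is continuous. It also preserves convex combinations.

### 3.4 Von Neumann algebras

For a von Neumann algebra $\mathcal M\subseteq\mathcal B(\mathcal H)$, present $J\mathcal M$ as follows. The generators are the isometries $v:H\to\mathcal H$ from registers. The tests are the effects $t\in\mathcal M\bar\otimes\mathcal B(K)$, with $t(v)=v^*tv$. Every vector of $\mathcal H\otimes K$ lies in the range of some $v\otimes1$. So generators detect bounds and order, and this is a presentation.

**Proposition 4.** $J$ extends to a functor with the properties stated in Theorem A.

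*Proof.* *Points.* Every normal completely positive subunital map $\varphi:\mathcal M\to\mathcal B(H)$ has a Kraus form $\sum_iW_i^*(-)W_i$ (see [16, IV.3 and IV.5]). As $H$ is separable, only countably many $W_i$ are nonzero, and each factors through a generator. So $t\mapsto(\varphi\bar\otimes\mathrm{id})(t)$ is a point.

The pointwise order on these points is the Löwner order. They include the generators and are closed under (Mix). They are closed under (Sup), since $\sup\varphi_n=\varphi_0+\sum_n(\varphi_{n+1}-\varphi_n)$. Hence they are all the points.

*Morphisms.* A normal completely positive subunital map $\mathcal N\to\mathcal M$ gives a morphism $J\mathcal M\to J\mathcal N$ by composition. This assignment preserves and reflects order.

Conversely, let $f:J\mathcal M\to J\mathcal N$. For effects $a\in\mathcal N$ we have $v^*f^\perp(a)v=(fv)(a)$, and each $fv$ is normal, completely positive and subunital. Any countable set of vectors lies in the range of one $v$. Therefore $f^\perp$ extends to such a map $\mathcal N\to\mathcal M$, and this map induces $f$.

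*Tensors.* Let $\mathcal N\subseteq\mathcal B(\mathcal H')$. The values $t(v,v')$ of a form are compatible under compression, so they are the compressions of one effect on $\mathcal H\otimes\mathcal H'\otimes K$. Being a test in both arguments says exactly that this effect commutes with $\mathcal M'\otimes1\otimes1$ and $1\otimes\mathcal N'\otimes1$. By the commutation theorem $(\mathcal M'\bar\otimes\mathcal N')'=\mathcal M\bar\otimes\mathcal N$ [16, IV.5.9], it says that the effect lies in $\mathcal M\bar\otimes\mathcal N\bar\otimes\mathcal B(K)$.

Every isometry from a register to $\mathcal H\otimes\mathcal H'$ factors through some $v\otimes v'$, so the points agree too. The resulting isomorphism sends $\varphi\otimes\psi$ to $\varphi\bar\otimes\psi$, so it is natural and coherent. Clearly $J\mathbb C=I$.

*Coproducts.* A test of $J(\bigoplus_i\mathcal M_i)$ is a family of tests of the $J\mathcal M_i$. For a countable sum, each generator is a mixture of generators of the summands. ∎

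For a register $H$, Lemma 2(b) identifies morphisms $J\mathcal B(H)\to A$ with points of $A(H)$. The point $x$ corresponds to $v\mapsto x\cdot v$.

### 3.5 The exponential

Call $m:|A_1|\times\dots\times|A_k|\to|B|$ *multilinear* if, for each $y\in|B^\perp|$, the function $\langle m(\dots),y\rangle$ is a scalar test in each argument. Call $\varphi:\prod_{i=1}^n|A_i|\to|B|$ *analytic* if it is a countable sum of monomials
$$\lambda\,m(x_{i_1},\dots,x_{i_k}),\qquad\lambda\ge0,\quad k\ge0,\quad m\text{ multilinear}.$$
Multilinear maps compose, and they distribute over countable nonnegative combinations. Hence analytic maps compose.

Let $t:|A|\to|I|=[0,1]$ be analytic and let $u_1,\dots,u_k\in|A|$. On the simplex $r_i\ge0$, $\sum r_i\le1$, the function $t(\sum r_iu_i)$ is a power series with nonnegative coefficients. Define $t[u_1,\dots,u_k]$ to be $k^{-k}$ times the coefficient of $r_1\cdots r_k$, with $0^0=1$. It depends linearly on the function $t$. Taking $r_i=1/k$ shows that it lies in $[0,1]$.

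Explicitly, it is $k^{-k}$ times the sum of $\lambda\,m(u_{\sigma1},\dots,u_{\sigma k})$ over the monomials of degree $k$ and the permutations $\sigma$. So it is symmetric, it is multilinear by (F1), and
$$t(x)=\sum_{k\ge0}\frac{k^k}{k!}\,t[\underbrace{x,\dots,x}_k].\tag{1}$$

Present $!A$ as follows. The generators all have register $\mathbb C$. They are symbols $\delta_x$ and $[u_1,\dots,u_k]$, with $x,u_i\in|A|$. The scalar tests are the analytic maps $t:|A|\to[0,1]$, with values $t(x)$ and $t[u_1,\dots,u_k]$ on these generators. A test with register $K$ is an $\mathcal E(K)$-valued function on generators whose expectation in every unit vector is a scalar test.

It suffices to check the axioms for scalar tests. For (Mix), a countable nonnegative combination of analytic functions that is bounded by $1$ is analytic, and its brackets are computed termwise.

For (Sup), let $t_n$ increase on all generators. Then $m_k=\sup_nt_n[-,\dots,-]$ is symmetric and multilinear. By (1) and monotone convergence,
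$$\sup_nt_n(x)=\sum_k\frac{k^k}{k!}m_k(x,\dots,x).$$
This function is analytic, and its brackets are the $m_k$.

**Lemma 5.** The formula $\varphi(x_1,\dots,x_n)=f(\delta_{x_1}\otimes\dots\otimes\delta_{x_n})$ is a bijection between morphisms $f:\bigotimes_i{!A_i}\to B$ and analytic maps $\varphi$.

*Proof.* By (1), $x\mapsto\delta_x$ is analytic, so $\varphi$ is analytic. Tests of $!A$ are determined by their values at the $\delta_x$. Applying this in each argument shows that $\varphi$ determines $f$.

Conversely, let $\varphi$ be analytic. A generator of $!A_i$ acts termwise on the variable $x_i$, as follows. The generator $\delta_x$ substitutes $x$. The generator $[u_1,\dots,u_k]$ keeps the monomials with exactly $k$ occurrences of $x_i$, substitutes the $u_j$ in all $k!$ orders, and multiplies by $k^{-k}$. Actions on different variables commute. Each action sends $[0,1]$-valued analytic functions to $[0,1]$-valued analytic functions of the remaining variables.

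Let $f(g_1,\dots,g_n)$ be the result of applying all the $g_i$ to $\varphi$. It is a countable nonnegative combination of points of $|B|$. Its value on $y\in|B^\perp|$ is the result of applying the $g_i$ to $\langle\varphi(-),y\rangle$. That value is at most $1$, and it is a scalar test in each $g_i$.

By (F1), $f(g_1,\dots,g_n)$ is a point. Taking expectations shows that its pairing with any test of $B$ is a test in each $g_i$. Lemmas 3 and 2(b) now give the morphism. ∎

Lemma 5 supplies the following morphisms:

- weakening $\delta_x\mapsto1$, contraction $\delta_x\mapsto\delta_x\otimes\delta_x$, and dereliction $\delta_x\mapsto x$;
- the functorial action $!f:\delta_x\mapsto\delta_{fx}$;
- for $D=\bigotimes_i{!A_i}$, the map $\rho:D\to{!D}$ sending $d=\bigotimes_i\delta_{x_i}$ to $\delta_d$.

Since $(!f)^\perp t=t\circ f$, we have $!f\,[u_1,\dots,u_k]=[fu_1,\dots,fu_k]$. By multilinearity of brackets, (1) and Lemma 2(b), the map $f\mapsto{!f}$ is monotone and continuous.

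## 4. Interpretation and strong adequacy

### Types

We use the following standard consequence of [15]. Suppose a category is enriched in $\omega$-cpos, has colimits of $\omega$-chains, and has a zero object whose zero maps are least. Then every locally continuous mixed-variance functor $F$ on it has a solution $X\cong F(X,X)$ for which the maps $\pi_0=0$, $\pi_{n+1}=F(\pi_n,\pi_n)$ increase to $\mathrm{id}_X$.

Apply this to the power of $\mathbf S$ indexed by closed types, and to the simultaneous equations
$$[\![I]\!]=I,\qquad[\![\mathrm{Nat}]\!]=J\ell^\infty(\mathbb N),\qquad[\![\mathcal B(Q)]\!]=J\mathcal B(H_Q),$$
$$[\![A+B]\!]=[\![A]\!]\oplus[\![B]\!],\qquad[\![A\otimes B]\!]=[\![A]\!]\otimes[\![B]\!],\qquad[\![A\multimap B]\!]=[\![A]\!]\multimap[\![B]\!],$$
$$[\![!A]\!]={![\![A]\!]},\qquad[\![\mu\alpha.A]\!]=[\![A[\mu\alpha.A/\alpha]]\!].$$
We treat the resulting isomorphisms as identifications.

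We obtain maps $\pi_n^A$ increasing to the identity of $[\![A]\!]$. Here $\pi_0^A=0$. The map $\pi_{n+1}^A$ is the identity at base types, the functorial action on the $\pi_n$ at compound types, and $\pi_n$ of the unfolding at recursive types.

### Terms

A term $\Gamma\vdash M:A$ denotes a morphism $[\![\Gamma]\!]\to[\![A]\!]$, by the clauses of [1]:

- Functions, pairs and sequencing use the monoidal closed structure.
- Sums and Nat use coproducts.
- The $!$-variables are shared by contraction and discarded by weakening.
- Force is dereliction, and $[\![\mathrm{lift}\,M]\!]={![\![M]\!]}\circ\rho$.
- Fold, unfold and the two conversions use the identifications above and Proposition 4.
- Preparation, unitaries and measurement use the images under $J$ of the maps of [1]. In particular, measurement is the point $\sum_b[\![\overline b]\!]\cdot\langle b|$.

This completes the proof of Theorem A.

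For a quantum context $\Theta$ we view $[\![M]\!]$ as a point of $[\![A]\!](H_\Theta)$, and put $[\![(\psi,M)]\!]=[\![M]\!]\cdot\psi$.

### Proof of Theorem B

For $0<r\le1$, define $[\![M]\!]_r$ by the same clauses, but multiply the clause of every *operation* by $r$. All clauses are monotone and continuous. Hence $[\![M]\!]_r$ increases to $[\![M]\!]$ as $r\uparrow1$.

*Substitution.* An *environment* $\eta$ assigns some $\delta_a$ to each $!$-variable and any point to each other variable. Morphisms out of $[\![\Gamma]\!]$ are determined by their values on environments. On environments, contraction copies, weakening erases, and $[\![\mathrm{lift}\,N]\!]_r\eta=\delta_{[\![N]\!]_r\eta}$. A value of $!$-type is a variable or a lift, so it sends each environment to some $\delta_a$.

Induction on $M$ now gives, for every value $V$,
$$[\![M[V/x]]\!]_r\,\eta=[\![M]\!]_r(\eta,\,x\mapsto[\![V]\!]_r\eta).\tag{2}$$
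The preceding remarks handle sharing, discarding and lift. All other clauses are natural in the context.

*One step.* Every redex satisfies $[\![R]\!]_r=r\sum_i[\![R_i]\!]_r\cdot W_i$. For classical redexes this follows from (2) and the defining equations of the structure maps. For quantum redexes it holds by definition. The factor $r$ belongs to the one operation that the step removes.

By induction on $E$, there is a morphism $e$, independent of $N$, with $[\![E[N]]\!]_r=e\circ([\![N]\!]_r\otimes\mathrm{id})$. Morphisms and $\otimes$ preserve mixtures. So every non-value $M$, with reducts $M_i$, satisfies
$$[\![M]\!]_r=r\sum_i[\![M_i]\!]_r\cdot W_i .$$

*Many steps.* Let $\mathcal T$ be the set of paths from $M$ that end in a value. Iterating $n$ times gives
$$[\![M]\!]_r=\sum_{p\in\mathcal T,\ |p|<n}r^{|p|}[\![M_p]\!]_r\cdot W_p\;+\;r^n\sum_{|p|=n}[\![M_p]\!]_r\cdot W_p .$$
All pairings are effects, and $\sum_{|p|=n}W_p^*W_p\le1$. So the last term is at most $r^n$ on every test.

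For $r<1$ let $n\to\infty$. Then let $r\uparrow1$ and use monotone convergence. We obtain
$$[\![M]\!]=\sum_{p\in\mathcal T}[\![M_p]\!]\cdot W_p .$$
Applying $\cdot\,\psi$ and normalizing each nonzero $W_p\psi$ gives Theorem B. ∎

By linearity, the only value of type $I$ in a quantum context is $*$, in the empty context. So a closed term of type $I$ denotes its termination probability. Also $[\![\Omega]\!]=0$. Applying $\Omega$ at a function type to the linear variables gives a term denoting $0$ in any context.

## 5. Finite-rank approximation

Truncating the Hilbert spaces does not reduce Theorem C to the finite-dimensional case, as the following example shows.

**Example.** Identify $H_{\mathbf{qnat}\oplus\mathbf{qnat}}$ with $\ell^2(\mathbb Z)$, on which the shift is definable by pattern matching. Consider a loop with access to a duplicable function $f$. In round $k=0,1,\dots$ it gives $f$ the state $(|k\rangle+|k+1\rangle)/\sqrt2$. It halts if a measurement finds the output in the state $(|k\rangle-|k+1\rangle)/\sqrt2$.

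If $f$ is the identity, the loop never halts. If $f$ is compression to $|n|\le N$, it halts in round $N$ with probability $1/4$, for every $N$. So the truncations do not converge observationally to the identity.

We therefore first bound the number of uses of each $!$-value, and only then truncate dimensions. The second step needs a uniformity statement.

### 5.1 Polynomials on the Hilbert cube

Let $Z=[0,1]^{\mathbb N}$, a compact metrizable space. Let $\mathcal P_d$ be the uniform closure in $C(Z)$ of the real polynomials of total degree at most $d$ in finitely many coordinates.

The next lemma is a form of the Schur property of $\ell^1$ and its injective tensor powers (compare [17]). We give a direct proof.

**Lemma 6.**

(a) A pointwise convergent sequence in $\mathcal P_d$ converges uniformly. In particular its limit is in $\mathcal P_d$.

(b) If $F:Z^j\to\mathbb R$ is in $\mathcal P_d$ in each argument separately, then $z\mapsto F(z,\dots,z)$ is in $\mathcal P_{jd}$.

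*Proof.* (a) We use induction on $d$, the case $d=0$ being trivial. Let $f_n$ converge pointwise and fix $\varepsilon>0$. The closed sets
$$\{z:|f_n(z)-f_{n'}(z)|\le\varepsilon\text{ for all }n,n'\ge N\}$$
cover $Z$. By Baire's theorem one of them has an interior point. It therefore contains a set $\{a\}\times Z'$, where $Z=[0,1]^m\times Z'$.

Each $f\in\mathcal P_d$ has an expansion
$$f(u,v)=\sum_{|\alpha|\le d}(u-a)^\alpha f^\alpha(v),\qquad f^\alpha\in\mathcal P_{d-|\alpha|}.$$
Moreover $f^\alpha(v)$ is a fixed linear combination of the values $f(u_l,v)$ on a fixed finite grid $(u_l)$. For polynomials this is interpolation, and it passes to uniform limits.

So each sequence $f_n^\alpha$ converges pointwise. For $\alpha\neq0$ it converges uniformly, by induction. For $\alpha=0$ we have $\|f_n^0-f_{n'}^0\|\le\varepsilon$ when $n,n'\ge N$. Hence $\limsup_{n,n'}\|f_n-f_{n'}\|\le\varepsilon$. As $\varepsilon$ was arbitrary, (a) follows.

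(b) Let $F(z,z')$ be in $\mathcal P_d$ in $z$ and in $\mathcal P_e$ in $z'$. If $z'_n\to z'$, then $F(-,z'_n)\to F(-,z')$ pointwise, hence uniformly by (a). So $F$ is jointly continuous.

Set all coordinates beyond the $N$-th to zero in both arguments. By interpolation, the result is a polynomial of degree at most $d+e$. By uniform continuity these polynomials converge uniformly to $F$. So $F$ is in $\mathcal P_{d+e}$ on the cube $Z\times Z$. Now use induction on $j$ and restrict to the diagonal. ∎

### 5.2 Tame spaces

**Definition 7.** A space $A$ is *tame* if there are integers $d_k$ and morphisms $P_k(z):A\to A$, for $k\in\mathbb N$ and $z\in Z$, with the following properties.

- **(T1)** $P_k(\mathbf 1)$ increases to the identity, where $\mathbf 1=(1,1,\dots)$.
- **(T2)** For all points $x$, tests $y$ and vectors $\xi$, the function $z\mapsto\xi^*\langle P_k(z)x,y\rangle\xi$ is in $\mathcal P_{d_k}$.
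- **(T3)** For each $k$ and each finitely supported $z$, there are finitely many $c_a\in\mathbb R$, $x_a\in|A|$ and $y_a\in|A^\perp|$ such that, for all $x,y$,
$$\langle P_k(z)x,y\rangle=\sum_ac_a\,\langle x,y_a\rangle\otimes\langle x_a,y\rangle .$$

We use three observations.

First, it suffices to check (T2) when $x$ is a generator. Mixtures and increasing suprema of points yield pointwise limits of functions in $\mathcal P_{d_k}$, so Lemma 6(a) and induction on points apply.

Second, by (F2) it suffices to check (T3) for scalar $y$. It is then a linear equation between tests, so by Lemma 2(a) it suffices to check it on generators.

Third, *the tests $y_a$ occurring in (T3) separate $|A|$*. Suppose $w,w'\in|A|$ agree on all of them. Then $P_k(z)w=P_k(z)w'$ for finitely supported $z$. Such $z$ are dense in $Z$, so by (T2) the equation holds at $z=\mathbf 1$. By (T1), $w=w'$.

For $y_1,\dots,y_j\in|A^\perp|$ with $j\ge0$, write $y_1\cdots y_j$ for the scalar test $x\mapsto\prod_i\langle x,y_i\rangle$ of $!A$.

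**Proposition 8.** The base spaces are tame. If $A$ and $B$ are tame, so are $A^\perp$, $A\oplus B$, $A\otimes B$ and $!A$. In that case the products $y\otimes y'$ of scalar tests separate $|A\otimes B|$, and the products $y_1\cdots y_j$ separate $|{!A}|$.

*Proof.* *Base spaces.* These are $J\mathcal M$, with $\mathcal M$ equal to $\mathbb C$, $\ell^\infty(\mathbb N)$ or $\mathcal B(H_Q)$. Enumerate the standard basis of the underlying Hilbert space, and let $D_z$ be the diagonal operator with entries $z_n$. Put $P_k(z)=J(a\mapsto D_zaD_z)$. Then (T1) is clear.

At a generator $v$ and a test $t$, the function in (T2) is $(D_zv\xi)^*\,t\,(D_zv\xi)$. Truncating $v\xi$ to finitely many basis indices approximates it uniformly by quadratic polynomials.

For finitely supported $z$, the map $a\mapsto D_zaD_z$ is normal, has finite rank and preserves adjoints. So it is a real combination of maps $a\mapsto\omega(a)e$, with $\omega$ a normal state and $e$ an effect. This is (T3).

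*Duals and sums.* Definition 7 is self-dual, so $P_k(z)^\perp$ works for $A^\perp$. For $A\oplus B$ use $P^A_k(z)\oplus P^B_k(z)$. The conditions hold on the generators of each summand.

*Tensors.* Use $P^A_k(z)\otimes P^B_k(z)$. Continuity of $\otimes$ gives (T1). For a generator $x\otimes x'$ and a form $t$, the function
$$(z,z')\mapsto\xi^*\,t(P_k^A(z)x,P_k^B(z')x')\,\xi$$
is separately in $\mathcal P_d$, with $d=\max(d_k^A,d_k^B)$. Lemma 6(b) gives (T2).

For finitely supported $z$ and scalar $t$, apply (T3) in each argument:
$$t(P_k^A(z)x,P_k^B(z)x')=\sum_{a,b}c_ac'_b\,t(x_a,x'_b)\,\langle x,y_a\rangle\otimes\langle x',y'_b\rangle .$$
This is (T3), with the tests $y_a\otimes y'_b$.

*Exponentials.* By Lemma 5 there is a morphism $\tau_k:{!A}\to{!A}$ with
$$\tau_k\delta_x=\sum_{j\le k}\frac{j^j}{j!}[\underbrace{x,\dots,x}_j].$$
Its adjoint keeps the part of a test of degree at most $k$. So $\tau_k$ fixes brackets of length at most $k$ and sends longer ones to $0$. By (1), $\tau_k$ increases to the identity.

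Use $\tau_k\circ{!P_k(z)}$. Continuity gives (T1). This morphism sends each generator to a finite combination, with coefficients independent of $z$, of brackets $[P_k(z)u_1,\dots,P_k(z)u_j]$ with $j\le k$. Brackets are multilinear, so Lemma 6(b) gives (T2) with degree $kd_k$.

For finitely supported $z$ and a scalar test $t$, apply (T3) in each bracket argument:
$$\langle\tau_k\,{!P_k(z)}\,\delta_x,t\rangle=\sum_{j\le k}\frac{j^j}{j!}\sum_{a_1,\dots,a_j}c_{a_1}\cdots c_{a_j}\;t[x_{a_1},\dots,x_{a_j}]\prod_{i=1}^j\langle x,y_{a_i}\rangle .$$
This is a finite linear equation between analytic functions of $x$, so it also holds on brackets. It is (T3), with the tests $y_{a_1}\cdots y_{a_j}$.

The two separation claims follow from the third observation. ∎

Consequently $[\![A]\!]$ is tame for every type $A$ without $\mu$.

## 6. Full abstraction

A scalar point is *definable* if a closed term denotes it. A morphism is definable if a term $x:A\vdash M:B$ denotes it; this includes scalar tests, with $B=I$.

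Definable morphisms include identities, zero maps, fold and unfold. They are closed under composition and under the functorial actions of $\oplus$, $\otimes$, $\multimap$ and $!$. For example, if $x\vdash M$ defines $f$, then $u\vdash\mathrm{lift}((\lambda x.M)(\mathrm{force}\,u))$ defines $!f$.

Measuring $(|0\rangle+|1\rangle)/\sqrt2$ gives a fair coin. With $\Omega$, this shows that definable points are closed under subconvex combinations with dyadic coefficients.

Call a pair $X\subseteq|A|$, $Y\subseteq|A^\perp|$ *separating* if $X$ separates $|A^\perp|$ and $Y$ separates $|A|$.

**Lemma 9.** Let $A,B$ be tame, with separating pairs $(X,Y)$ and $(X',Y')$. Then the points $x\otimes x'$ with $x\in X$, $x'\in X'$, and the tests $y\otimes y'$ with $y\in Y$, $y'\in Y'$, form a separating pair for $A\otimes B$.

*Proof.* Suppose two scalar forms agree on $X\times X'$. Varying one argument at a time, they agree on $|A|\times|B|$. For arbitrary points $x,x'$, the expectation of $t(x,x')$ in a product of unit vectors $\xi\otimes\xi'$ is $t(x\cdot\xi,x'\cdot\xi')$. So the forms are equal, by (F2).

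Suppose $w,w'\in|A\otimes B|$ agree on $y\otimes y'$ for all $y\in Y$, $y'\in Y'$. For fixed $y'$, the function $y\mapsto\langle w,y\otimes y'\rangle$ is the scalar point $(\mathrm{id}\otimes y')w$, and symmetrically. Varying one test at a time, $w$ and $w'$ agree on all products of scalar tests. By Proposition 8, $w=w'$. ∎

**Lemma 10.** For every type $A$ without $\mu$, the definable points and tests form a separating pair for $[\![A]\!]$.

*Proof.* We use induction on $A$. The case $I$ is trivial.

*Nat.* Use the numerals, and the tests that accept one numeral and diverge otherwise. Nested case analysis defines the same kind of test for each value of each type $\overline Q$.

*$\mathcal B(Q)$.* Scalar tests are effects, and scalar points are positive operators of trace at most $1$. Expectations in the vectors (P1) determine all matrix entries of an operator. These vectors are definable, so it remains to define the projections onto them as tests.

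For $|b\rangle$, measure and accept only $\overline b$. For the other two vectors, adjoin a qubit $|0\rangle$ and transpose $|0,b'\rangle$ with $|1,b\rangle$. Apply the Hadamard gate to the qubit, preceded by $\mathrm{diag}(1,-i)$ in the second case. Then measure, and accept only the outcome $(0,b)$. On input $\psi$ the accepting amplitude is $(\psi_b+\psi_{b'})/\sqrt2$ or $(\psi_b-i\psi_{b'})/\sqrt2$, as required.

*$A+B$.* Scalar tests are pairs $(y,y')$, and injections of definable points separate them. For a scalar point $w$, Lemma 2(a) gives
$$\langle w,(y,y')\rangle=\langle[\mathrm{id},0]w,y\rangle+\langle[0,\mathrm{id}]w,y'\rangle.$$
The two copairings are definable, so definable tests separate points.

*$A\otimes B$.* Apply Lemma 9. The resulting points and tests are definable.

*$A\multimap B$.* Apply Lemma 9 to $[\![A]\!]\otimes[\![B]\!]^\perp$ and dualize. The resulting tests are $f\mapsto y(f\,x)$, and the resulting points are $\lambda a.(y(a);x)$, with $x$ and $y$ definable at the appropriate types. Both are definable.

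*$!A$, separating tests.* Suppose scalar tests $t,t'$ agree on $\delta_x$ for every definable $x$; these points are definable by lift. For definable $u_1,\dots,u_k$, the power series $t(\sum r_iu_i)$ and $t'(\sum r_iu_i)$ agree at the dyadic points of the simplex. So their coefficients agree, and
$$t[u_1,\dots,u_k]=t'[u_1,\dots,u_k].$$
Brackets are multilinear. By the induction hypothesis, applied one argument at a time, this equation holds for all $u_i$. By (1), $t=t'$.

*$!A$, separating points.* If $y_1,\dots,y_j$ are definable, then $y_1\cdots y_j$ is defined by
$$u\vdash y_1(\mathrm{force}\,u);\dots;y_j(\mathrm{force}\,u);*.$$
Suppose $w,w'$ agree on all these tests. For any fixed scalar tests $y_2,\dots,y_j$, Lemma 5 gives a morphism $f$ with $f\delta_x=\big(\prod_{i\ge2}\langle x,y_i\rangle\big)x$. Then $\langle w,y\,y_2\cdots y_j\rangle=\langle fw,y\rangle$, and likewise for $w'$.

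The induction hypothesis therefore lets us replace definable tests by arbitrary ones, one factor at a time. So $w,w'$ agree on all products, and $w=w'$ by Proposition 8. ∎

**Lemma 11.** For every closed type $A$, definable tests separate the scalar points of $[\![A]\!]$.

*Proof.* We show, by induction on $n$ for all $A$ at once, that $\pi_n^A=e\circ p$ for some definable $p:[\![A]\!]\to[\![A']\!]$ and $e:[\![A']\!]\to[\![A]\!]$, where $A'$ contains no $\mu$.

For $n=0$ take $A'=I$ and zero maps. For $n+1$, use identities at base types. At a recursive type, compose the factorization for its unfolding with fold and unfold. At other types, apply the type constructor to the factorizations of the components, exchanging $e$ and $p$ to the left of $\multimap$.

Now let $w\ne w'$. Since $\pi_n^A$ increases to the identity, $pw\neq pw'$ for some $n$. By Lemma 10 a definable test $y$ separates $pw$ from $pw'$. Then $y\circ p$ is definable and separates $w$ from $w'$. ∎

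### Proof of Theorem C

Suppose $[\![M]\!]=[\![N]\!]$. The interpretation is compositional, so $[\![C[M]]\!]=[\![C[N]]\!]$ for every closing context $C$ of type $I$. By Theorem B, the termination probabilities agree.

Suppose $[\![M]\!]\neq[\![N]\!]$. Currying is injective, so the closed terms $\lambda\Gamma.M$ and $\lambda\Gamma.N$ denote different scalar points. By Lemma 11, some term $x\vdash T:I$ separates them. By Theorem B, the context $(\lambda x.T)(\lambda\Gamma.[-])$ gives $M$ and $N$ different termination probabilities. ∎

The separating contexts use only (P1) and (P2). Hence contextual equivalence in $L$ does not change if contexts may use arbitrary unit vectors and unitaries of the infinite-dimensional spaces.

## 7. Proof of Theorem D

**Full abstraction.** The precise hypotheses are as follows.

- Types denote von Neumann algebras, and $\mathrm{bit}$ denotes $\mathbb C^2$ with its standard truth values.
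- Terms denote positive subunital maps, in the Heisenberg direction.
- Substituting a closed value is composition.
- Strong adequacy holds.

For each function $f:\{0,1\}\to\{0,1\}$, choose a closed value $V_f:\mathrm{bit}\multimap\mathrm{bit}$ computing it. Let $M$ be a fair choice between the identity and negation. Let $N$ be a fair choice between the two constant functions. Neither term uses recursion.

In $\mathbf S$, currying preserves convex combinations. So both terms denote the currying of the channel whose output is a uniformly random bit. By Theorem B they give the same results in every context of type $I$ or $\mathrm{bit}$, in $L$ and hence in $L_0$.

In an interpretation satisfying the hypotheses, $V_f$ denotes a positive functional $\omega_f$ with $\omega_f(1)\le1$. For $a\in\{0,1\}$, the term $g\vdash g\,a$ yields an effect $e_a$ with $\omega_f(e_a)=f(a)$.

If $f(a)=0$ for some $a$, then $\omega_f(e_a^2)=0$, and Cauchy–Schwarz gives $\omega_f(e_0e_1)=0$. If $f$ is constantly $1$, then $\omega_f(1-e_a)=0$ for both $a$, and Cauchy–Schwarz gives $\omega_f(e_0e_1)=1$. By strong adequacy,
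$$[\![M]\!](e_0e_1)=0\qquad\text{and}\qquad[\![N]\!](e_0e_1)=\tfrac12 .$$
So the interpretation is not fully abstract.

**Recursion.** In the model of [1], $!A$ is $\ell^\infty$ of the set of normal positive subunital functionals on $A$. Thus $!I=\ell^\infty([0,1])$, and every function $h:[0,1]\to[0,1]$ is a morphism $!I\to I$.

Suppose that $F:{!(!I\multimap I)}\vdash\mathrm{rec}\,u.(\mathrm{force}\,F)\,u:I$ had a denotation satisfying the unfolding equation. Evaluate it at the point given by the currying of $h$. The result is a number $p\in[0,1]$ with $p=h(p)$. Choosing $h$ without a fixed point gives a contradiction. ∎
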